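\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\JJJ}{\mathscr{J}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\qq}{\sim_{\QQ}}
\newcommand{\qQ}{\operatorname{q}_{\QQ}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{subsection}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
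\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{slemma}[equation]{Lemma}
\newtheorem{sproposition}[equation]{Proposition}
\newtheorem{scorollary}[equation]{Corollary}
\newtheorem{sclaim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{assumptions}[subsection]{Assumptions}

\title{$\QQ$-Fano threefolds without conic bundle structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
A threefold $X$ has a \emph{conic bundle structure} if it is birational to the total space of a conic bundle over a smooth surface. By \cite{Sar} it is enough for this that $X$ admit a dominant rational map to a surface whose general fiber is a rational curve.

A \emph{$\QQ$-Fano threefold} is a terminal $\QQ$-factorial projective threefold of Picard number one with ample anticanonical class. Its \emph{Fano index} $\qQ(X)$ is the largest integer $q$ such that $-K_X\qq qA$ for a Weil divisor $A$. We study the question of which $\QQ$-Fano threefolds have no conic bundle structures. Prokhorov approached it by means of the invariant
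\[
\df(X):=\max\bigl\{\dim|M| \ \big|\ M \text{ a Weil divisor},\ -(K_X+M)\text{ ample}\bigr\}.
\]
His answer involves two families of index two. A \emph{quartic double solid} is a double cover of $\PP^3$ branched in a quartic. A \emph{double Veronese cone} is a sextic with terminal singularities in the smooth locus of $\PP(1^3,2,3)$.

\begin{theorem}[\cite{P:conic}]\label{thm:old}
Let $X$ be a $\QQ$-Fano threefold with $\qQ(X)>1$ and without conic bundle structures. Then $\df(X)\le3$, and equality holds only for smooth quartic double solids. If $\df(X)=2$, then $X$ is a smooth double Veronese cone, or it is birational to a smooth quartic double solid or to a singular $\QQ$-factorial double Veronese cone.
\end{theorem}

For $\df(X)=2$ this describes only the birational class of $X$, and it allows arbitrary terminal singularities of the cone. The later papers \cite{P:I}, \cite{P:II} give rationality criteria for $\QQ$-Fano threefolds of large index, and \cite{P:V} treats rationality and unirationality of singular double Veronese cones. Our main result describes $X$ itself.

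\begin{theorem}\label{thm:main}
Let $X$ be a $\QQ$-Fano threefold with $\df(X)\ge2$ and without conic bundle structures. Then $X$ is \emph{isomorphic} to one of the following:
\begin{enumerate}
\item\label{main:1} a smooth quartic double solid; here $\df(X)=3$;
\item\label{main:2} a double Veronese cone each of whose singular points is of type $cA_1$, of type $cA_2$, or of type $cD_4$ with irreducible cubic term; here $\df(X)=2$;
\item\label{main:3} a hypersurface $X_{15}\subset\PP(1,3,4,5,7)$ with basket $\B(X)=(4,7)$; here $\df(X)=2$ and $\qQ(X)=5$.
\end{enumerate}
\end{theorem}

The cubic term of a point $w^2=f(x,y,t)$ with $\mult_0f=3$ is the homogeneous part of $f$ of degree $3$. Whether singular double Veronese cones have conic bundle structures was left open in \cite{P:conic}. We show that neither the family \ref{main:3} nor any of the singularity types in \ref{main:2} can be removed from the list.

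\begin{theorem}\label{thm:ex}
\begin{enumerate}
\item The hypersurface
\[
X^\circ=\{x_1x_7^2+x_5^3+x_3x_4^3+x_3^5+x_1x_3^2x_4^2+x_1^{11}x_4=0\}\subset\PP(1,3,4,5,7)
\]
is a $\QQ$-Fano threefold without conic bundle structures. So is a very general hypersurface of degree $15$ in $\PP(1,3,4,5,7)$.
\item For each of the types $cA_1$, $cA_2$, $cD_4$ there is a $\QQ$-factorial double Veronese cone that has a singular point of this type and has no conic bundle structures.
\end{enumerate}
\end{theorem}

Together with \cite{P:rat} and \cite{P:II} this gives the following.

\begin{corollary}\label{cor:index}
The largest Fano index of a $\QQ$-Fano threefold without conic bundle structures is $5$.
\end{corollary}

We do not prove the full converse of Theorem~\ref{thm:main}. It holds for smooth double Veronese cones by Grinenko \cite{Gri}, and for the varieties of Theorem~\ref{thm:ex}. We make no claim about smooth quartic double solids or about the other members of \ref{main:2} and \ref{main:3}.

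The proof of Theorem~\ref{thm:main} starts from the birational reduction of \cite{P:conic}. We then determine the divisors contracted by it, using the elliptic fibration of the double Veronese cone. The only input that depends on a computer is Proposition~\ref{prop:quoted}\ref{q:pencil}, quoted from \cite{P:conic}. Theorem~\ref{thm:ex} is proved by a variant of Koll\'ar's degeneration to characteristic $3$ \cite{Kol}. As in Totaro's work \cite{Tot}, we have only a regular form in place of a big subsheaf. Okada \cite{Oka} used such degenerations to show that a very general $X_{15}$ is not stably rational.

\section{Preliminaries}
\subsection{Notation and terminology}
The ground field $\Bbbk$ is algebraically closed of characteristic zero. We use \cite{KM} for the minimal model program and inversion of adjunction, and \cite{Laz} for multiplier ideals $\JJJ(\cdot)$ and vanishing theorems.

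A \emph{valuation} of a threefold $V$ means $v=\ord_F$, where $F$ is a prime divisor that is exceptional over $V$. Its discrepancy is $a(v)=a(v,V)$. For a linear system $\MMM$, the number $v(\MMM)$ and the discrepancies of $(V,\MMM)$ refer to a general member. The initial form of a function $f$ in the domain $\gr_v=\bigoplus_j\{v\ge j\}/\{v>j\}$ is denoted by $\bar f$.

For a rational differential form $\omega$ of top degree we put $v(\omega):=1+\ord_F\omega$. We extend this homogeneously to positive multiples of $\ord_F$, and we use the same notation on surfaces. The number $v(\omega)$ does not change when $v$ is extended to a finite extension of the function field.

\subsection{Singularities of pairs}
\begin{slemma}\label{lem:lc}
\begin{enumerate}
\item\label{lc:curve} Let $C$ be a smooth curve on a smooth surface and let $D\ge0$ be a $\QQ$-divisor not containing $C$. If $(D\cdot C)_Q\le1$ \textup(resp.\ $<1$\textup), then the boundary $C+D$ is lc \textup(resp.\ plt\textup) at $Q$.
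\item\label{lc:mult} Let a threefold $V$ be smooth at the generic point of the center $Z$ of $v$, and let $D\ge0$ satisfy $\mult_ZD\le1$. Then $v(D)\le a(v)$. If $Z$ is a point, then $v(D)\le a(v)-v(\mathfrak m_Z)$.
\item\label{lc:plane} An effective $\QQ$-divisor $\Theta$ of degree $2$ on $\PP^2$ with coefficients $\le1$ is lc.
\item\label{lc:Corti} Let $\mathfrak a=(f_1,f_2)$ be an ideal of finite colength at a smooth point of a surface. If $\mathfrak a^{1/N}$ is not klt, then this colength is at least $4N^2$.
\end{enumerate}
\end{slemma}
\begin{proof}
Assertion \ref{lc:curve} is inversion of adjunction. For \ref{lc:mult}, add to $D$ one general hypersurface through $Z$ if $Z$ is a curve, and two if $Z$ is a point. The resulting pair is lc at the generic point of $Z$ by inversion of adjunction. In \ref{lc:plane}, for $c<1$ the ideal $\JJJ(c\Theta)$ defines a finite scheme. This scheme is empty because $H^0(\OOO(-1))=H^1(\JJJ(c\Theta)(-1))=0$. Assertion \ref{lc:Corti} is Corti's inequality; see \cite{Cor}, \cite{dFEM}.
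\end{proof}

\begin{slemma}\label{lem:jac}
In dimension $n$ one has $v(df_1\wedge\dots\wedge df_n)\ge\sum v(f_i)$. If equality holds, then $\bar f_1,\dots,\bar f_n$ are algebraically independent over $\Bbbk$.
\end{slemma}
\begin{proof}
The forms $df_i/f_i$ have logarithmic poles along $F$, which gives the inequality. Suppose that $P$ is a weighted homogeneous relation of least degree among the $\bar f_i$, involving, say, the first variable. Then $\partial_1P$ is not a relation. The inequality for $P(f),f_2,\dots,f_n$ shows that the inequality for $f_1,\dots,f_n$ is strict.
\end{proof}

\subsection{Weierstrass sextics}
In this subsection
\[
V=\{w^2=t^3+g_4(x,y,z)\,t+g_6(x,y,z)\}\subset\PP(1^3,2,3),\qquad \Delta:=4g_4^3+27g_6^2\ne0 .
\]
We do not assume that $V$ is terminal or $\QQ$-factorial. It is normal and Gorenstein, and $-K_V=2H$, where $H=\OOO_V(1)$. The base scheme of $|H|$ is a reduced smooth point $o$. The fibers of the projection $\pi:V\dashrightarrow\PP^2$ are irreducible curves of degree $1$ through $o$.

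The next fact is elementary. Compare \cite[\S7]{P:V}, where Du Val del Pezzo surfaces over nonclosed fields are used to prove rationality.

\begin{sproposition}\label{prop:sing}
Assume that $V$ has no conic bundle structures, and let $Q\in\PP^2$. Then one of the following holds:
\begin{itemize}
\item[(A)] $\mult_Q\Delta\le4$, and along the fiber over $Q$ the variety $V$ is smooth or has a point of type $cA_1$ or $cA_2$;
\item[(D)] $\mult_Qg_4\ge2$, $\mult_Qg_6\ge3$, and the cubic form $t^3+g_4^{(2)}t+g_6^{(3)}$ is irreducible, where $g^{(j)}$ is the term of degree $j$ of $g$ at $Q$.
\end{itemize}
\end{sproposition}
\begin{proof}
Let $Q=(0:0:1)$. Put $y=\lambda x$ and regard $V$ as a surface over $K=\Bbbk(\lambda)$.

Let $\mult_Qg_4\ge2$ and $\mult_Qg_6\ge3$. In the chart $x=1$ the right-hand side of the equation is a cubic in $t,z$. If the form in (D) is reducible, the leading part of this cubic has a factor $t-cz$ with $c\in K$. Then $V$ is a conic in $z,w$ over $K(t-cz)$, a contradiction.

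Now let $\mult_Qg_4\le1$ or $\mult_Qg_6\le2$. If $g_4(Q)=g_6(Q)=0$, then $\mult_Q\Delta=\min(3\mult_Qg_4,2\mult_Qg_6)\le4$. Moreover, the surface has at worst a point $A_2$ over $Q$, so (A) holds.

It remains to consider a nodal fiber. Put $n=\mult_Q\Delta$. The surface has a point $A_{n-1}$ at the node, so we must exclude $n\ge4$. In the chart $z=1$ the cubic in $t$ has a critical point $t(x)\in K[[x]]$ whose critical value has order $n$. Shift $t$ by the $2$-jet of $t(x)$. We get $w^2=t^3+h_2t^2+h_4t+h_6$, where the $h_i$ are forms in $x,z$ with $x^3\mid h_4$ and $x^4\mid h_6$. In the chart $x=1$ this is a conic in $z,w$ over $K(t)$, a contradiction.
\end{proof}

Write a form $f$ on $V$ as a $\Bbbk[x,y,z]$-linear combination of the monomials $t^i$ and $t^iw$, which have pairwise distinct degrees. Let $n(f)$ be the largest degree of such a monomial occurring in $f$, and let $f^+\in\Bbbk[x,y,z]$ be its coefficient. Thus $\deg f^+=\deg f-n(f)$.

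Let $v$ be a valuation of $V$ whose center is not $o$. We evaluate forms in a chart, say $z=1$, that meets the center. The restriction of $v$ to $\Bbbk(\PP^2)$ is a positive integral multiple of a divisorial valuation. Put
\[
\ell=\ell(v):=v(dx\wedge dy)\in\ZZ,\qquad
\kappa=\kappa(v):=\min\bigl(\tfrac14v(g_4),\tfrac16v(g_6)\bigr)\le\tfrac1{12}v(\Delta).
\]
Our main tool is the following estimate. Its proof is the classical computation of local heights on a semistable elliptic curve.

\begin{slemma}\label{lem:height}
One has
\begin{align}
a(v)+1&\ge\ell-\kappa,\label{eq:h1}\\
v(f)&\le v(f^+)+n(f)\bigl(a(v)+1-\ell+\tfrac14v(\Delta)-\kappa\bigr).\label{eq:h2}
\end{align}
\end{slemma}
\begin{proof}
Put $n=n(f)$ and $\delta=a(v)+1-\ell+\kappa$, and note that $a(v)+1=v(dx\wedge dy\wedge dt/w)$. We may replace $K=\Bbbk(\PP^2)$ by a finite extension, extend $v$, and rescale it. So assume that $v(K^*)=\ZZ$, that $\kappa=v(\lambda)$ for some $\lambda\in K$, and that the $n$ zeros of $f$ on the generic fiber are $K$-rational.

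Put $t=\lambda^2t'$, $w=\lambda^3w'$ and $f=f^+\lambda^nf'$. The equation in $t',w'$ has smooth or nodal reduction. Let $Y$ be the minimal regular model over the valuation ring of $K$, with special fiber $Y_s$, and let $N=v(\Delta)-12\kappa$. After a further extension, either $N=0$ and $Y_s=Y_0$ is smooth, or $Y_s$ is a cycle of $N\ge3$ smooth rational curves $Y_0,\dots,Y_{N-1}$. Here $Y_0$ meets the zero section $O$. The form $dt'/w'$ generates the relative dualizing sheaf. Hence $\delta$ is the log discrepancy of $v$ for the snc pair $(Y,Y_s)$. So $\delta\ge0$, which is \eqref{eq:h1}.

Write $\dv f'=Z_1+\dots+Z_n-nO+\sum c_iY_i$, where the $Z_j$ are sections. Each pair $(Y,Y_s+Z_j)$ is snc, so $v(Z_j)\le\delta$. Since $f'$ has leading coefficient $1$, we have $c_0\le0$. If $N>0$, put $c_N=c_0$. Then
\[
c_{i-1}-2c_i+c_{i+1}=-Y_i\cdot\textstyle\sum Z_j\qquad(0<i<N).
\]
So $i\mapsto c_i$ is concave on $[0,N]$, and its slope drops by at most $n$ in total. Therefore $c_i\le nN/4$ for all $i$. Since $\sum v(Y_i)=1$, we obtain $v(f')\le n(\delta+N/4)$. This is \eqref{eq:h2}.
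\end{proof}

\begin{scorollary}\label{cor:lead}
Assume that $V$ has no conic bundle structures. If the center of $v$ is not $o$ and lies in a fiber of $\pi$, then $v(\Delta)\le4\ell-2$, $\ell\le2a(v)$, and
\begin{equation}\label{eq:lead}
v(f)\le v(f^+)+n(f)\,a(v).
\end{equation}
The inequality \eqref{eq:lead} also holds if the center is a curve $Z$ that is not a fiber and is not contained in the singular locus of $V$.
\end{scorollary}
\begin{proof}
Let the center lie over $Q$ and put $e=v(\mathfrak m_Q)\ge1$. In case (A), Lemma~\ref{lem:lc}\ref{lc:curve} for a general line through $Q$ gives $\frac14v(\Delta)\le\ell-e$.

In case (D) we have $\kappa\ge e/2$ and $\mult_Q\Delta=6$. The form $\Delta^{(6)}$ is the discriminant of a triple cover of $\PP^1$ by an irreducible plane cubic. Its roots have multiplicity at most $4$: the singular point of the cubic contributes at most $2$, and so does the ramification of the normalization. Blow up $Q$ and apply Lemma~\ref{lem:lc}\ref{lc:curve} to the exceptional curve. We get $\ell-e\ge e+\frac14(v(\Delta)-6e)$, that is, $\frac14v(\Delta)\le\ell-e/2$.

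In both cases $v(\Delta)\le4\ell-2$ and $\frac14v(\Delta)-\kappa\le\ell-1$. So \eqref{eq:h2} gives \eqref{eq:lead}. By \eqref{eq:h1} we have $a(v)\ge\frac23\ell-\frac56$. Since $a(v)$ and $\ell\ge2$ are integers, $2a(v)\ge\ell$.

For the last assertion we may assume that $f$ has no nonconstant factor in $\Bbbk[x,y,z]$. Then $f$ vanishes identically on only finitely many fibers, and it has at most $n(f)$ zeros outside $o$ on any other fiber. Hence $\mult_Z\dv f\le n(f)$, and Lemma~\ref{lem:lc}\ref{lc:mult} applies.
\end{proof}

\subsection{Quartic double solids}
Bounds of the following kind are standard in birational rigidity.
\begin{slemma}\label{lem:curve}
Let $\tau:V\to\PP^3$ be a smooth quartic double solid and let $H=\tau^*\OOO(1)$. Then $\mult_ZD\le1$ for every curve $Z$ and every effective $D\qq H$.
\end{slemma}
\begin{proof}
We may assume that $D=\frac1eE$ with $E\in|eH|$ prime. Plane sections of a smooth quartic are reduced, so the members of $|H|$ are normal. Thus we may assume that $e\ge2$.

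Suppose that $\tau$ does not map $Z$ isomorphically onto a line. Consider the lines whose preimages contain two distinct points of $Z$. They sweep out $\PP^3$ or a plane, so one of them is not contained in $\tau(E)$. Its preimage has degree $2$, and intersecting it with $D$ gives the assertion.

Otherwise $Z=\{x_0=x_1=w=0\}$ and $V=\{w(w+p_2)=x_0p_3+x_1p_3'\}$. The forms $p_2,p_3,p_3'$ have no common zeros on $Z$. For a general constant $c$ and a general linear form $l$, the equations $x_0=cx_1$, $w=lx_1$ cut out $Z$ and a curve of degree $3$ with no components in $E$. This curve meets $Z$ at the three distinct roots of $lp_2-cp_3-p_3'$. Hence $3\mult_ZD\le3$.
\end{proof}

\section{Construction}
\begin{assumptions}\label{ass}
Let $X$ be a $\QQ$-Fano threefold with $\df(X)\ge2$ and without conic bundle structures. Let $\MMM$ be a complete linear system without fixed components such that $\dim\MMM=\df(X)$ and $-(K_X+\MMM)$ is ample. Its proper transforms are also denoted by $\MMM$.
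\end{assumptions}

We use the following facts from \cite[\S\S2--3]{P:conic}. The second goes back to Alexeev, and the third rests on a theorem of Campana and Flenner \cite{CF}.

\begin{sproposition}\label{prop:quoted}
\begin{enumerate}
\item\label{q:pencil} The system $\MMM$ is not composed of a pencil.
\item\label{q:model} There is a projective birational morphism $\tilde X\to X$ such that $\tilde X$ is $\QQ$-factorial, $(\tilde X,\MMM)$ is terminal, and every exceptional divisor $E$ has $a(E,X,\MMM)\le0$. The base locus of $\MMM$ on $\tilde X$ is a finite set of smooth points. The $(K_{\tilde X}+\MMM)$-MMP preserves terminality of the pair and ends with a Mori fiber space.
\item\label{q:CF} Let $V$ be a $\QQ$-Fano threefold without conic bundle structures. If $V$ carries a movable linear system $\MMM$ with $(V,\MMM)$ terminal and $-(K_V+\MMM)$ ample, then $V$ is a double Veronese cone or a smooth quartic double solid.
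\end{enumerate}
\end{sproposition}

\subsection{The model $V$}\label{sub:model}
Let $V$ be the result of the MMP in \ref{q:model}. Its base is not a surface. If the base is a curve, then $\MMM$ is horizontal by \ref{q:pencil}. The anticanonical class of a general fiber is then a multiple $>1$ of an integral class. So the fiber is $\PP^2$ or a quadric, and $V$ is rational, a contradiction. Hence the base is a point and \ref{q:CF} applies. We obtain a birational map $\Psi:X\dashrightarrow V$, where $\Cl(V)=\ZZ H$ and $-K_V=2H$, such that
\begin{equation}\label{eq:adm}
\Psi_*\MMM\subset|H|,\ \text{ and every prime divisor of $V$ appears on $\tilde X$.}
\end{equation}

Let $\Psi$ be any birational map satisfying \eqref{eq:adm}. Let $F_1,\dots,F_k\subset X$ and $E_1,\dots,E_k\subset V$ be the prime divisors contracted by $\Psi$ and $\Psi^{-1}$. Their numbers agree because both class groups have rank one. If $k=0$, then $\Psi$ is an isomorphism. Put $v_i=\ord_{F_i}$, viewed as valuations of $V$, and put $\alpha_j=a(E_j,X)$, $\beta_j=\ord_{E_j}(\MMM)$, computed on $X$. Then $\beta_j\ge\alpha_j>0$.

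If $K_X+B\qq0$ for a $\QQ$-divisor $B$, then there is a unique $B_V$ such that $K_V+B_V\qq0$ and the two pairs have the same discrepancies. The coefficient of $E_j$ in $B_V$ is $\ord_{E_j}B-\alpha_j$. We call $B$ and $B_V$ \emph{crepant transforms} of each other.

Fix $N$ such that $-NK_X$ is very ample, and let $NG$ be a general member of $|-NK_X|$. Write $\Psi_*G\qq hH$, where $h=h(\Psi)\in\frac1N\ZZ$, and put $R:=\frac1h\Psi_*G\qq H$. We may assume that $R$ has no common components with any given divisor. The second part of the next lemma is the Noether--Fano inequality.

\begin{slemma}\label{lem:NF}
Assume that $k\ge1$.
\begin{enumerate}
\item There is an effective $D\qq H$ such that $v_i(D)>a(v_i)-v_i(\MMM)$ for all $i$.
\item For some $i$ one has $2v_i(R)>a(v_i)$.
\end{enumerate}
\end{slemma}
\begin{proof}
Take an effective $B\qq-(K_X+\MMM)$ with support $\bigcup F_i$. The crepant transform of $\MMM+B$ is $\MMM+D$, where $D=\sum(\beta_j-\alpha_j+\ord_{E_j}B)E_j\ge0$. This proves (i).

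The crepant transform of $G$ is $\Psi_*G-\sum\alpha_jE_j$, so $h>2$. Therefore the divisor $\sum(a(v_i)-2v_i(R))F_i\qq K_X+\frac2hG$ is anti-ample. This proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We keep the notation of \ref{ass} and \ref{sub:model}.

\subsection{Case: $V$ is a smooth quartic double solid}
We show that $X\simeq V$. Among the maps satisfying \eqref{eq:adm} choose $\Psi$ with $h(\Psi)$ minimal, and suppose that $k\ge1$. By Lemma~\ref{lem:NF}, for one of the valuations $v=v_i$ we have
\begin{equation}\label{eq:two}
v(D)>a(v)-v(\MMM),\qquad 2v(R)>a(v).
\end{equation}
The set $\Bs\MMM\subset V$ is finite. So by Lemmas~\ref{lem:curve} and~\ref{lem:lc}\ref{lc:mult} the center of $v$ is a point $P$. Let $\Pi$ be a general member of $|H|$ through $P$. It is smooth at $P$.

\begin{sclaim}\label{claim:Corti}
Every effective $D_0\qq H$ satisfies $v(D_0)<a(v)+1-v(\Pi)$.
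\end{sclaim}
\begin{proof}
Suppose not. By \eqref{eq:two} there is a rational $c<2$ with $cv(R)\ge a(v)+1-v(\Pi)$. For a sufficiently divisible $n$, let $\mathfrak a$ be generated by local equations of $nD_0$ and $ncR$. Then $(V,\Pi+\mathfrak a^{1/n})$ is not plt at $P$, so $(\Pi,\mathfrak a^{1/n})$ is not klt at $P$. Lemma~\ref{lem:lc}\ref{lc:Corti} gives $4\le D_0\cdot cR\cdot\Pi=2c$, a contradiction.
\end{proof}

In particular $v(\MMM)>0$. So $\MMM$ is the net of members of $|H|$ through $P$, and $v(\MMM)=v(\Pi)$. Let $\sigma:V'\to V$ be the blowup of $P$, with exceptional plane $\Sigma$.

\subsubsection*{Subcase: $\tau$ is ramified at $P$}
Let $S_P\in|H|$ be the member singular at $P$. Write $D=cS_P+(1-c)D_1$, where $0\le c\le1$ and $D_1\qq H$ is effective and does not contain $S_P$. From $D_1\cdot S_P\cdot\Pi=2$ we get $\mult_PD_1\le1$. So the proper transform of $D_1$ has multiplicity $\le1$ at all points of $\Sigma$. The base scheme of $\MMM$ on $V'$ is one reduced point. By Lemma~\ref{lem:lc}\ref{lc:mult}, applied on $V'$, the pair $(V,\MMM+D_1)$ is canonical at $P$. Hence $v(S_P)>a(v)-v(\Pi)$. These numbers are integers, so this contradicts Claim~\ref{claim:Corti}.

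\subsubsection*{Subcase: $\tau$ is not ramified at $P$}
We can write
\[
V=\{w(w+x_0^2+p_1x_0+p_2)=p_3x_0+p_4\},\qquad P=(1:0:0:0:0),
\]
where the $p_i$ are forms in $x_1,x_2,x_3$. Put $M=\sigma^*H-\Sigma=-\frac12K_{V'}$. The sections $x_1,x_2,x_3$, $T=w$, $W=x_0w$ of $M$, $2M$, $3M$ have no common zeros. They define a crepant birational morphism $\varphi$ from $V'$ to
\[
V_1=\{W^2+p_1TW+T^3+p_2T^2=p_3W+p_4T\}\subset\PP(1^3,2,3),
\]
which is a Weierstrass sextic. The plane $\Sigma$ is a section of $V'\dashrightarrow\PP^2$, and $\varphi(\Sigma)=\{T=0,\ W=p_3\}$. The variety $V_1$ is smooth along $\varphi(\Sigma)$ outside $\{p_3=p_4=0\}$.

The divisor $\{w=0\}\subset V$ is prime because $\Cl(V)=\ZZ H$. So either $p_3$ and $p_4$ are coprime, or $p_3=0$ and $p_4$ is irreducible. Put $\mu=\mult_PR$. If $p_3=0$, then $\{w=0\}$ is swept out by lines through $P$, and therefore $\mu\le1$.

First let $v=\ord_\Sigma$. Then $\mu>1$, so $p_3\ne0$. The involution $W\mapsto p_3-p_1T-W$ of $V_1$ induces a birational involution $\iota$ of $V'$. It is an isomorphism in codimension one, since $V'$ is smooth and $\varphi$ is crepant. It preserves $\MMM$, and it exchanges $\Sigma$ with the proper transform of $\{w=0\}$, whose class is $2M-\Sigma$. As $\Sigma$ appears on $X$, the map $\Psi'=\sigma\iota\sigma^{-1}\Psi$ satisfies \eqref{eq:adm}. The proper transform $R'$ of $R$ has class $M-(\mu-1)\Sigma$. Hence $h(\Psi')=(3-2\mu)h(\Psi)<h(\Psi)$, a contradiction.

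So the center $Z\subset\Sigma$ of $v$ on $V'$ is a point or a curve. Put $a'=a(v,V')=a(v)-2v(\Sigma)$. Suppose that $p_3=0$ and $Z=\{p_4=0\}$. Then $\mult_ZR'\le\mu/4\le1/4$. Hence $2v(R)=2v(R')+2\mu v(\Sigma)\le a(v)$, contrary to \eqref{eq:two}.

In all other cases \eqref{eq:lead} holds for $v$ on $V_1$. We have $v(\MMM)=v(\mathfrak m_P)=v(\Sigma)$, so $\mult_PD>1$ by \eqref{eq:two} and Lemma~\ref{lem:lc}\ref{lc:mult}. Therefore $\sigma^*D-\Sigma=\frac1e\varphi^*\dv f$ for a form $f$ of some degree $e$, and $v(f)>ea'$. The map $V'\dashrightarrow\PP^2$ is smooth along $\Sigma$, so $v(f^+)\le(e-n(f))a'$ by Lemma~\ref{lem:lc}\ref{lc:mult}. Now \eqref{eq:lead} gives $v(f)\le ea'$, a contradiction.

Thus $k=0$ and $X$ is as in \ref{thm:main}\ref{main:1}.

\subsection{Case: $V$ is a double Veronese cone}
Here $\MMM=|H|$ and $\df(X)=2$. We take for $\Psi$ the map given by the MMP. If $k=0$, then $X$ is as in \ref{thm:main}\ref{main:2} by Proposition~\ref{prop:sing}. So let $k\ge1$. We show that $X$ is as in \ref{thm:main}\ref{main:3}.

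Intersecting $D$ with a general fiber of $\pi$ gives $\mult_oD\le1$. By Lemma~\ref{lem:lc}\ref{lc:mult}, no $v_i$ is centered at $o$. Hence $v_i(\MMM)=0$ and $v_i(D)>a(v_i)$ for all $i$.

\begin{sclaim}
There is $S\in|H|$ such that $v_i(S)>a(v_i)$ for all $i$.
\end{sclaim}
\begin{proof}
Write $D=\frac1e\dv f$. By \eqref{eq:lead} we have $v_i(f^+)>(e-n(f))\,a(v_i)$. So $f^+$ is not constant, and it defines an effective $\QQ$-divisor $D^+$ of degree $1$ on $\PP^2$ with $v_i(D^+)>a(v_i)$ for all $i$.

Let $\Theta$ be an effective $\QQ$-divisor of degree $1$ on $\PP^2$ with coefficients $\le\frac12$. Then $v_i(\Theta)\le a(v_i)$. Indeed, if the center of $v_i$ lies in a fiber, then $2v_i(\Theta)\le\ell(v_i)\le2a(v_i)$ by Lemma~\ref{lem:lc}\ref{lc:plane} and Corollary~\ref{cor:lead}. Otherwise $\pi^*\Theta$ has multiplicity $\le1$ along the center, because the fibers have at worst double points.

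So $D^+$ has a component $\Lambda$ with coefficient $c>\frac12$, and $\Lambda$ is a line. We can write $D^+=(2c-1)\Lambda+(2-2c)\Theta$ with $\Theta$ as above. Then $S=\pi^*\Lambda$ has the required property.
\end{proof}

\begin{sclaim}\label{claim:one}
We have $k=1$, $E_1=S$, $X\setminus F_1\simeq V\setminus S$, and $o\notin\Supp R$.
\end{sclaim}
\begin{proof}
The crepant transform on $X$ of $2\MMM$ is $2\MMM-\sum a(v_i)F_i$. Hence
\[
\textstyle\sum_i a(v_i)\ord_{E_j}F_i=2\beta_j-\alpha_j>0 .
\]
The crepant transform on $X$ of $\MMM+S$ is $\MMM+B$, where $B=\sum(v_i(S)-a(v_i))F_i$. So the coefficient of $E_j$ in $S$ is $\beta_j-\alpha_j+\ord_{E_j}B>0$. Since $S$ is prime, $k=1$ and $E_1=S$. The normal affine varieties $X\setminus F_1$ and $V\setminus S$ have the same prime divisors, hence the same coordinate ring.

Let $\Sigma$ be the exceptional divisor of the blowup of $o\in S$. Its center on $X$ lies in $F_1$, and $a(\Sigma,V,\MMM+S)=0$. So $a(\Sigma,X,\MMM)=\ord_\Sigma B>0$, and $\Sigma$ is exceptional over $\tilde X$. Since $\Sigma$ dominates $\PP^2$, its center on $\tilde X$ is a base point of $\MMM$. This point is smooth and the pair is terminal. Therefore $a(\Sigma,\tilde X,\MMM)\ge1=a(\Sigma,V,\MMM)$.

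A step of the MMP that is not an isomorphism at the center of $\Sigma$ strictly increases this discrepancy \cite[Lemma~3.38]{KM}. So there is no such step, and $\Psi^{-1}$ is regular at $o$. The general divisor $G$ does not pass through $\Psi^{-1}(o)$.
\end{proof}

Write $F=F_1$, $v=v_1$, $U=V\setminus S$. Choose coordinates so that $S=\{x=0\}$ and $v(z)=0$. If the center of $v$ lies in a fiber, we also require $v(y)>0$. We work in the chart $z=1$ and put
\[
a=a(v),\quad b=v(x),\quad u=v(y),\quad \theta=b-a-1\ge0,\quad r=v(R)>a/2 .
\]
In both cases $\bar y$ is transcendental over $\Bbbk$, so $v(p(y))\le u\deg p$ for every polynomial $p\ne0$. Since $o\notin\Supp R$, an equation $f$ of a multiple of $R$ has constant $f^+$. Thus \eqref{eq:h2} gives
\begin{equation}\label{eq:r}
a/2<r\le a+1-\ell+\tfrac14v(\Delta)-\kappa .
\end{equation}
We have $\Cl(X)=\ZZ F$ and $-K_X\sim qF$, where $q=2b-a>b$. Moreover,
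\[
H^0(X,jF)=\{g\in\Bbbk[U]\mid v(g)\ge-j\}.
\]
Since $\df(X)=2$, the space $H^0(X,(q-1)F)$ is spanned by $1$, $y/x$, $z/x$. Hence
\begin{equation}\label{eq:df}
v(f)\le a\quad\text{for every form $f$ of degree $2$ that involves $t$.}
\end{equation}

\begin{sclaim}
The form $\Delta$ is divisible by $x$.
\end{sclaim}
\begin{proof}
Suppose not. Then the generic fiber of $S$ over the line $\{x=0\}$ is smooth. Since $v(S)>a$, the center of $v$ lies in a fiber. Apply Lemma~\ref{lem:lc}\ref{lc:curve} to this line and $\frac1{12}\dv\Delta$. Together with \eqref{eq:h1} it gives
\[
\kappa\ge\ell-a-1\ge\ell-b\ge\tfrac1{12}v(\Delta)\ge\kappa .
\]
So equality holds throughout, $\kappa\in\ZZ$, and \eqref{eq:r} reads $a<2\kappa$. But Corollary~\ref{cor:lead} gives $12\kappa\le4(\kappa+b)-2$. Hence $2\kappa\le b-1=a$, a contradiction.
\end{proof}

\subsection{Choice of coordinates}
After a shift of $t$, the surface $S$ is given by $w^2=t^2(t+g(y,z))$, where $g$ is a quadratic form, possibly zero. Its normalization is
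\[
\nu:\PP^2_{y,z,s}\to S,\qquad t=s^2-g,\quad w=st .
\]
We have $\nu^*K_S=K_{\PP^2}+\Gamma$, where $\Gamma=\{s^2=g\}$. We identify $o$ with $(0:0:1)\in\PP^2$.

\begin{sclaim}\label{claim:ext}
There are forms $t'$, $w'$ of degrees $2$, $3$ on $V$ and a linear form $s'$ on $\PP^2$ with $s'(o)\ne0$ such that
\[
\nu^*t'=t,\quad \nu^*w'=s't,\qquad v(t')\ge r+u+\theta,\quad v(w')\ge2r+u+\theta .
\]
\end{sclaim}
\begin{proof}
For $n\in\{2,3\}$ and a small rational $\epsilon>0$ put $\Theta_n=(1-\epsilon)\bigl((n-1)R+\dv y\bigr)$. Let $\rho:Y\to V$ be a log resolution of $S+\Theta_n$ on which $F$ appears. Let $S_Y$ be the proper transform of $S$, and put
\[
N_n=\bigl\lceil K_Y+S_Y-\rho^*(K_V+S+\Theta_n)\bigr\rceil .
\]
The divisor $nH-K_V-S-\Theta_n\qq(1+n\epsilon)H$ is ample. By Kawamata--Viehweg vanishing and adjunction, the restriction map
\[
H^0(Y,n\rho^*H+N_n)\longrightarrow H^0\bigl(S_Y,(n\rho^*H+N_n)|_{S_Y}\bigr)
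=t\cdot H^0\bigl(\PP^2,\JJJ(\nu^*\Theta_n)(n-2)\bigr)
\]
is surjective. The elements of the first space are forms $f$ of degree $n$ with $v(f)\ge-\lceil a-b-v(\Theta_n)\rceil>\theta+v(\Theta_n)$. For small $\epsilon$ this gives $v(f)\ge(n-1)r+u+\theta$.

The line $l=\{y=0\}\subset\PP^2$ passes through $o$, so it is not a component of the degree one divisor $\nu^*R$. By Lemma~\ref{lem:lc}\ref{lc:curve}, the sum of $(1-\epsilon)l$ and an effective divisor of degree $<1$ not containing $l$ is klt. Hence $\JJJ(\nu^*\Theta_2)$ is trivial, and $t'$ exists.

Suppose that $\nu^*R$ contains a line $l'=\{s'=0\}$ with coefficient $>\frac12$. Then $o\notin l'$, and the same remark gives $\JJJ(\nu^*\Theta_3)=\OOO(-l')$. Otherwise $\JJJ(\nu^*\Theta_3)$ defines a finite scheme not containing $o$. Its length is at most $1$, since $H^1(\JJJ(\nu^*\Theta_3))=0$ by Nadel vanishing. In both cases $s'$ and $w'$ exist.
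\end{proof}

We take $t'$, $w'$ as new coordinates, rescale them, and call them $t$, $w$. The equation of $V$ becomes
\begin{equation}\label{eq:phi}
\phi=w^2-t^3+h_1tw+h_2t^2+x(h_2'w+h_3t+h_5)=0,
\end{equation}
where the coefficients are forms in $x,y,z$ of the indicated degrees. We have $h_5(0,y,z)\ne0$, since otherwise $V$ is singular along $\{x=t=w=0\}$.

Put $e=v(t)$. Claim~\ref{claim:ext}, the inequality $2r>a=b-1-\theta$ and \eqref{eq:df} give
\begin{equation}\label{eq:ineq}
2e\ge b+2u+\theta,\qquad v(w)\ge b+u,\qquad e\le b-1-\theta .
\end{equation}

\subsection{The valuation $v$}
Give $x,y,t,w$ the weights $b,u,e,b+u$, and put $d=b+2u+e+\theta$. We write $\bar w$ for the class of $w$ in degree $b+u$ of $\gr_v$, which a priori may be zero. Put $\xi=(\bar x,\bar y,\bar t,\bar w)$.

The canonical sheaf of the chart is generated by
\[
\omega_V=dx\wedge dy\wedge dt/\phi_w=\pm\,dx\wedge dy\wedge dw/\phi_t=\pm\,dy\wedge dt\wedge dw/\phi_x,
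\]
and $v(\omega_V)=b-\theta$. By Lemma~\ref{lem:jac},
\begin{equation}\label{eq:partials}
v(\phi_x)\ge d-b,\qquad v(\phi_t)\ge d-e,\qquad v(\phi_w)\ge d-(b+u).
\end{equation}
By \eqref{eq:ineq}, the monomial $w^2$ has weight $\ge d$, and all monomials of degree $\ge3$ in $x,t,w$ have weight $\ge3e\ge d$. Modulo the latter monomials,
\[
2\phi-x\phi_x-t\phi_t-w\phi_w\equiv x\,h_5(0,y,1).
\]
Hence $d\le v\bigl(xh_5(0,y,1)\bigr)\le b+5u$, that is, $e\le3u-\theta$. So $u\ge1$, and all monomials $xy^i$ of $\phi$ have weight $\ge d$. By \eqref{eq:ineq},
\begin{equation}\label{eq:range}
e<b\le2e-2u-\theta\le e+u-2\theta .
\end{equation}
In particular, if $b\equiv e\pmod u$ or $b\ge e+u$, then
\begin{equation}\label{eq:weights}
\theta=0,\qquad e=3u,\qquad b=4u,\qquad d=9u .
\end{equation}

\begin{sclaim}
We may assume that all monomials of $\phi$ have weight $\ge d$.
\end{sclaim}
\begin{proof}
Suppose that the part $\phi_0$ of $\phi$ of least weight has weight $<d$. Then $\phi_0$ is a quadratic form in $x,t,w$ without the term $w^2$, and its coefficients are monomials in $y$. By \eqref{eq:partials} its derivatives in $x,t,w$ vanish at $\xi$. Recall that $\bar x\bar y\bar t\ne0$.

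If $\phi_0$ involves $w$, it therefore contains both a term $y^itw$ and a term $y^jxw$. Then $b\equiv e\pmod u$, and $xw$ has weight $d$ by \eqref{eq:weights}. This is a contradiction.

So $\phi_0$ is a degenerate binary form in $x,t$ with three nonzero coefficients. Again \eqref{eq:weights} holds, and $\phi_0=c(x-c'yt)^2$. All other monomials of $\phi$ have weight $\ge9u$. Hence \eqref{eq:partials} gives $v(x-c'yt)\ge5u$. The substitution $w\mapsto w+c''(xz^2-c'yt)$ thus preserves \eqref{eq:phi} and \eqref{eq:ineq}. For a suitable $c''$ it removes the monomial $x^2$ from $\phi$. By the same argument, the new equation has no monomials of weight $<d$.
\end{proof}

\begin{sclaim}
One of the monomials $xw$, $x^2y$ occurs in $\phi$, and \eqref{eq:weights} holds.
\end{sclaim}
\begin{proof}
By \eqref{eq:range}, the monomials $x^2$, $xy^2$, $xyt$, $yt^2$, $tw$ and their divisors have weight $<d$. So they do not occur in $\phi$. Suppose that $xw$ and $x^2y$ do not occur either. After completing the square, the equation at the origin is $w^2=f(x,y,t)$ with $\mult_0f=3$, and its cubic term is a binary form in $x,t$. This contradicts Proposition~\ref{prop:sing}. Both $xw$ and $x^2y$ have weight $2b+u$. Hence $2b+u\ge d$, and so $b\ge e+u$.
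\end{proof}

Thus $a=4u-1$, and the part of $\phi$ of least weight is
\[
\phi_0=w(c_1yt+c_2x)+p,\qquad p=-t^3+c_3xy^2t+c_4x^2y+c_5xy^5,
\]
where $c_5\ne0$ and $(c_2,c_4)\ne(0,0)$. We have $\phi_0(\xi)=0$.

\begin{sclaim}\label{claim:xy}
The elements $\bar x$, $\bar y$ are algebraically independent.
\end{sclaim}
\begin{proof}
Otherwise $\bar x=c\bar y^4$ with $c\in\Bbbk^*$, and $\ell=5u+m$ with an integer $m\ge1$ by Lemma~\ref{lem:jac}. Then $\kappa>u$ by \eqref{eq:h1}. If $c_1\ne0$, completing the square and the cube in \eqref{eq:phi} gives $v(g_4)=4u$, so $\kappa\le u$. Hence $c_1=0$. Lemma~\ref{lem:jac} for $x,y,t$ gives $v(\phi_w)>4u$, so $c_2=0$.

Now, up to monomials of higher weight, $g_4=-c_3xy^2$ and $g_6=-c_4x^2y-c_5xy^5$. Therefore $\kappa\ge3u/2$. Put $\zeta=x/y^4$. Then $\Delta=y^{18}\Delta_1(y,\zeta)$, where $\Delta_1$ is a polynomial and
\[
\Delta_1(0,\zeta)=\zeta^2\bigl(27(c_4\zeta+c_5)^2-4c_3^3\zeta\bigr).
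\]
This vanishes to order at most $2$ at $\zeta=c$. On the $(y,\zeta)$-plane the center of $v$ is $(0,c)$, and $v(dy\wedge d\zeta)=u+m$. By Lemma~\ref{lem:lc}\ref{lc:curve} we get $v(\Delta_1)\le2m$. Then \eqref{eq:r} gives
\[
2u-\tfrac12<-u-m+\tfrac14(18u+2m)-\tfrac32u=2u-\tfrac m2,
\]
a contradiction.
\end{proof}

\begin{sclaim}\label{claim:rel}
The ideal of relations among $\bar x,\bar y,\bar t,\bar w$ is generated by $\phi_0$.
\end{sclaim}
\begin{proof}
The cubic $p$ in $t$ is Eisenstein at $x$, since $c_5\ne0$. So $p$ and $\phi_0$ are irreducible, and it is enough to find three independent elements.

If $\partial_w\phi_0(\xi)\ne0$, then $v(dx\wedge dy\wedge dt)=v(\omega_V)+4u=8u$. So $\bar x,\bar y,\bar t$ are independent by Lemma~\ref{lem:jac}.

Otherwise $c_1\bar y\bar t+c_2\bar x=0$ and $p(\xi)=0$. By Claim~\ref{claim:xy} the element $\bar t$ has degree $3$ over $\Bbbk(\bar x,\bar y)$. Hence $c_1=c_2=0$ and $\partial_t\phi_0(\xi)\ne0$. Then $v(dx\wedge dy\wedge dw)=v(\omega_V)+6u=10u$. By Lemma~\ref{lem:jac} we have $v(w)=5u$, and $\bar x,\bar y,\bar w$ are independent.
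\end{proof}

\subsection{End of the proof}
The algebra $\Bbbk[U]$ is generated by
\[
x_3=y/x,\qquad x_4=z/x,\qquad x_5=t/x^2,\qquad x_7=w/x^3,
\]
and $v(x_i)=-iu$. Put $\deg x_i=i$. The relation $\psi=\phi/x^6$ among these generators has degree $15$, with leading part
\[
\psi_0=x_7(c_1x_3x_5+c_2x_4^2)-x_5^3+c_3x_3^2x_4x_5+c_4x_3x_4^3+c_5x_3^5 .
\]
The substitution above is an invertible monomial one, and $x_4\nmid\psi_0$. So by Claim~\ref{claim:rel} the polynomial $\psi_0$ generates the relations among the $\bar x_i$.

Represent a nonzero $g\in\Bbbk[U]$ by a polynomial of least possible degree $j$. Its leading part is not divisible by $\psi_0$, so $v(g)=-ju$. The value group of $v$ is $\ZZ$, hence $u=1$. It follows that
\[
\bigoplus_{j\ge0}H^0(X,jF)\simeq\Bbbk[x_1,x_3,x_4,x_5,x_7]/(\psi^h),
\]
where $\psi^h$ is the homogenization of $\psi$. Since $F$ is ample, $X\simeq\{\psi^h=0\}\subset\PP(1,3,4,5,7)$, and $\qQ(X)=q=5$.

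The form $\psi^h$ contains $x_3^5$, $x_5^3$, $x_1x_7^2$ and one of $x_4^2x_7$, $x_3x_4^3$. So the non-Gorenstein points of $X$ are $\frac14(1,1,3)$ and $\frac17(3,4,5)$. Theorem~\ref{thm:main} is proved.\qed

\section{Applications}
Theorem~\ref{thm:main} immediately gives a numerical criterion.

\begin{corollary}
Let $X$ be a $\QQ$-Fano threefold with $\df(X)\ge2$, and write $-K_X\qq\qQ(X)A$. Then $X$ has a conic bundle structure, except possibly when $\Cl(X)\simeq\ZZ$ and $\bigl(\qQ(X),A^3,\B(X)\bigr)$ is one of
\[
(2,2,\varnothing),\qquad(2,1,\varnothing),\qquad\bigl(5,\tfrac1{28},(4,7)\bigr).
\]
\end{corollary}

\subsection{Reduction to positive characteristic}
By a \emph{$\PP^1$-fibration} we mean a smooth proper morphism $Z\to B$ onto a smooth, not necessarily complete, surface with geometric fibers $\PP^1$. The first lemma is a well-known consequence of the ruled residue theorem.

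\begin{slemma}\label{lem:spec}
Let $\OOO\subset\Bbbk$ be a discrete valuation ring of residue characteristic $\ne2$. Let $\mathscr X$ be a flat projective family of geometrically integral threefolds over $\OOO$. If $\mathscr X_\Bbbk$ has a conic bundle structure, then the geometric special fiber is birational to a $\PP^1$-fibration.
\end{slemma}
\begin{proof}
We may replace $\Bbbk$ by the algebraic closure of the fraction field of $\OOO$, and extend the valuation to it. The special fiber defines a valuation of $L=\Bbbk(\mathscr X)$. Its residue field $L_0$ is the function field of the geometric special fiber.

The field $L$ is the function field of a conic over a subfield $K$. Take $K'/K$ of degree $\le2$ such that $L'=LK'=K'(s)$, and extend the valuation to $L'$. The residue field $K_0'$ has transcendence degree $\le2$, while $L_0'$ has transcendence degree $3$. By the ruled residue theorem \cite{Ohm}, $L_0'=P(s_0)$ with $P$ algebraic over $K_0'$.

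If $L_0'=L_0$, we are done. Otherwise $L_0'/L_0$ is a separable quadratic extension. Its involution $\iota$ is induced by that of $L'/L$, so it preserves $K_0'$ and hence $P$. If $\iota$ is trivial on $P$, then $L_0$ is rational over $P$ by L\"uroth's theorem. If not, then $L_0\otimes_{P^\iota}P=P(s_0)$, so $L_0$ is the function field of a smooth conic over $P^\iota$.
\end{proof}

\begin{slemma}\label{lem:form}
Let $Y$ be a smooth projective threefold over an algebraically closed field of characteristic $p>2$, and let $\omega\ne0$ be a regular $2$-form on $Y$. Assume that $mK_Y\sim\sum c_iD_i$, where $p\nmid m$, $c_i\in\ZZ$, and $\omega$ restricts to zero on the smooth locus of each prime divisor $D_i$. Then $Y$ is not birational to a $\PP^1$-fibration.
\end{slemma}
\begin{proof}
Let $Z\to B$ be such a fibration, with general fiber $C$. After shrinking $B$ we have a birational morphism $g:Z\to Y$. Since $C$ has no regular $1$-forms, $g^*\omega$ is the pullback of a nonzero $2$-form on $B$. So a prime divisor on which $g^*\omega$ restricts to zero is vertical or inseparable over $B$. In either case its degree on $C$ is divisible by $p$.

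This applies to the proper transforms of the $D_i$ and to all $g$-exceptional divisors. The class $mK_Z$ is an integral combination of these divisors. Hence $p$ divides $mK_Z\cdot C=-2m$, a contradiction.
\end{proof}

\begin{sproposition}\label{prop:three}
The hypersurface $X_0$ given over an algebraically closed field of characteristic $3$ by the equation of $X^\circ$ is not birational to a $\PP^1$-fibration.
\end{sproposition}
\begin{proof}
Write the equation as $x_5^3+f=0$. The variety $X_0$ meets the singular locus of the ambient space at two points, where it has the tame quotient singularities $\frac14(1,1,3)$ and $\frac17(3,4,5)$. Its other singular points lie over critical points of $f$. We check that these are nondegenerate.

In the chart $x_1=1$ we have $f=x_7^2+g$, where
\[
g=x_3x_4^3+x_3^5+x_3^2x_4^2+x_4 .
\]
The Hessian determinant of $g$ is $x_3^5$, and $\partial g/\partial x_4=2x_3^2x_4+1$. They have no common zeros. At a critical point with $x_1=0$ we have $x_4\ne0$. In the chart $x_4=1$ it satisfies $x_3^4=1$ and $x_7^2=-x_3^2$, and the Hessian determinant is $x_3^3x_7^2\ne0$.

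The blowup of each of these points of $X_0$ is smooth along its exceptional divisor, which is a quadric cone of discrepancy $1$. Let $Y\to X_0$ consist of these blowups and of toric resolutions of the two quotient points.

The derivation $\partial/\partial x_5$ annihilates the equation and has degree $-5$, while $K_{X_0}=\OOO(-5)$. Contracting it with the residue $3$-form gives a nonzero $2$-form $\omega$. It is regular on the smooth locus and on the smooth covers of the two quotient points. In the chart $x_1=1$ it is a constant multiple of $dx_3\wedge dx_4/x_7$.

We claim that $\omega$ is regular on $Y$. Along a quadric cone the $3$-form has a simple zero and the derivation has at most a simple pole. At a quotient point, in orbifold coordinates $u_i$, the form $\omega$ is a sum of terms $u^n\,d\log u_i\wedge d\log u_j$, where $u^n$ is a nonconstant invariant monomial. This monomial vanishes on all exceptional divisors. The second factor has logarithmic poles, since $4$ and $7$ are prime to $3$. This proves the claim.

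The exceptional divisors are rational surfaces, so $\omega$ restricts to zero on them. It also restricts to zero on $\{x_1=0\}$, because $\partial/\partial x_5$ is tangent to this surface and lies in the kernel of $\omega$. The class $28K_Y$ is an integral combination of all these divisors. So Lemma~\ref{lem:form} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}
We first check that $X^\circ$ is quasi-smooth in characteristic zero. This is immediate along $x_1=0$. In the chart $x_1=1$ we need the curve $g=0$ to be smooth. At a singular point we would have $x_3x_4\ne0$, and the four monomials of $g$ would be proportional to $(7,3,-11,1)$. This contradicts the identity $(x_3x_4^3)^7(x_3^5)^3x_4=(x_3^2x_4^2)^{11}$.

A quasi-smooth $X_{15}$ has class group $\ZZ\cdot\OOO(1)$, and its singularities are the terminal points $\frac14(1,1,3)$ and $\frac17(3,4,5)$. So it is a $\QQ$-Fano threefold of index $5$.

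By Lemma~\ref{lem:spec} and Proposition~\ref{prop:three}, a hypersurface over a discrete valuation ring $\OOO\subset\Bbbk$ whose reduction is $X_0$ has no conic bundle structures. For $X^\circ$ take $\OOO=\ZZ_{(3)}$. The coefficients of a very general $X_{15}$ differ from those of $X^\circ$ by $3\lambda_i$, where the $\lambda_i$ are algebraically independent over $\QQ$. Here take $\OOO=\ZZ[\lambda_i]_{(3)}$. This proves (i).

For (ii) consider the sextic
\[
V^\circ=\{w^2+t^3+x^2yz^3+xy^5+x^2y^2z^2+x^5z=0\}\subset\PP(1^3,2,3).
\]
Its chart $x=1$ is the chart $x_1=1$ of $X^\circ$, which is smooth and has trivial class group. The divisor $\{x=0\}$ is prime, so $V^\circ$ is factorial. Its only singular point lies over $Q=(0:0:1)$ and is of type $cD_4$, with cubic term $t^3+x^2y$.

Consider the sextics $w^2+t^3+g_4t+g_6=0$ satisfying one of the following conditions, where $\mathfrak m=\mathfrak m_Q$:
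\[
g_4\in\mathfrak m,\ g_6\in\mathfrak m^2;\qquad
g_4\in\mathfrak m^2,\ g_6\in(x^2)+\mathfrak m^3;\qquad
g_4\in\mathfrak m^2,\ g_6\in\mathfrak m^3 .
\]
Each of the three families contains $V^\circ$. By Bertini's theorem a general member has exactly one singular point, of type $cA_1$, $cA_2$, $cD_4$ respectively. It is $\QQ$-factorial, since this property is open in families of projective threefolds with isolated rational singularities \cite[Theorem~12.1.10]{KM92}.

The members with integer coefficients congruent modulo $3$ to those of $V^\circ$ are Zariski dense in each family. Their reduction is birational to $X_0$. So they have no conic bundle structures, again by Lemma~\ref{lem:spec} and Proposition~\ref{prop:three}.\qed

\subsection{Proof of Corollary~\ref{cor:index}}
A $\QQ$-Fano threefold of index $\ge8$ is rational \cite{P:rat}. By \cite[Theorem~1.5]{P:II}, one of index $6$ is rational, and one of index $7$ is rational or birational to a hypersurface $X_{10}\subset\PP(1,2,3,4,5)$. The equation of $X_{10}$ has degree $\le2$ in the last two variables, so the projection to $\PP(1,2,3)$ gives a conic bundle structure. Hence the index in question is at most $5$. This value is attained by $X^\circ$.\qed

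\end{document}
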